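\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\CI}{C_{\mathrm{index}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator*{\avg}{avg}

\begin{document}
\title{Topological Interference Management Is Not Index Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Topological interference management is equivalent to index coding when only linear schemes are allowed. We settle whether the equivalence extends to arbitrary codes, whether wired and wireless networks with the same topology have the same normalized capacity, and whether linear schemes suffice. All three answers are negative, by unbounded factors. The main tool is a spectral converse that holds for all codes and for constant channels: a $D$-regular wireless topology with normalized second singular value $\lambda$ has at most $2\lambda+9D^{-1/6}$ degrees of freedom (DoF) per user. It yields topologies with index coding capacity and wired capacity at least $1/2-\epsilon$ but wireless DoF at most $\epsilon$, which is the largest possible difference. We also show that when every user of a wired network is replicated many times, which leaves the index coding capacity unchanged, the capacity converges to the linear capacity.
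\end{abstract}

\section{Introduction}
A wireless network and a wired network with linear coding at its relays are described by the same input-output equations, over the complex numbers in one case and over a finite field in the other. Topological interference management (TIM), formulated by Jafar \cite{Jafar}, asks what either network can carry when the transmitters know only which links are present. The theory rests on two inequalities from \cite{Jafar}. For every topology and every field $\F$,
\begin{equation}\label{sandwich}
L_\F\le C_\F\le \CI .
\end{equation}
Here $C_\F$ is the normalized capacity of the network (its DoF if $\F=\C$), and $\CI$ is the capacity of an associated index coding problem. The quantity $L_\F$ is the best rate of vector linear schemes over $\F$, which is the same for both problems.

Capacity results are typically obtained by showing that a linear scheme meets a field-independent converse, as in \cite{Jafar,Yi}. One argument then covers wired and wireless networks together. The same holds in the study of alternating connectivity by Sun, Geng and Jafar \cite{SGJ}, which is our starting point: its optimal schemes are linear, and its finite field results double as DoF results. It is natural to ask whether this reflects a general principle.

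The two ends of (\ref{sandwich}) are known to differ. Non-linear index codes outperform scalar linear ones \cite{LS} and vector linear ones \cite{BKL,MCJ}. These codes use an encoder that sees all messages, so they do not locate the middle term, and \cite{Jafar} explicitly leaves open the possibility that linear schemes suffice for TIM. Bounds below the index coding capacity are known when the coefficients change at every channel use \cite{NEA,DJ}, but they rely on that variation. For the original model, with constant coefficients, we know of no result showing that a specified one of the two inequalities can be strict.

We show that both can be strict by unbounded factors, over every field, and that wired and wireless capacities can be far apart in either direction. A fixed topology is the one-state case of alternating connectivity, so the separations apply to that model too.

\section{System model}
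A topology $\T$ on $K$ users specifies the set $\I_k\subseteq[K]\setminus\{k\}$ of transmitters that interfere at each receiver $k$. Transmitter $k$ has an independent message $W_k$ for receiver $k$, which over $n$ channel uses observes
\begin{equation}
Y_k=h_{kk}X_k+\sum_{j\in\I_k}h_{kj}X_j+N_k\in\F^n .
\end{equation}
The coefficients are constant in time. We give them to the receivers, which could learn them from pilots at no cost in rate. Rates are achievable if one sequence of encoders, chosen from the topology alone, has vanishing error probability for every admissible choice of coefficients.

In the wired case $\F$ is finite, $N_k=0$, all non-zero coefficients are admissible, and rates are normalized by $\log|\F|$. In the wireless case $\F=\C$, $N_k\sim\mathcal{CN}(0,\Id)$, $\E\|X_j\|^2\le nP$, and $1\le|h_{kj}|\le h_{\max}$. A DoF tuple is a limit of achievable rates divided by $\log P$ as $P\to\infty$, and it must be attainable for every finite $h_{\max}$. We write $C_\F(\T)$ for the symmetric capacity or symmetric DoF. Logarithms are natural unless stated otherwise.

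In the associated index coding problem, one sender broadcasts over a link of unit capacity, and receiver $k$ already knows all messages outside $\I_k\cup\{k\}$. Its symmetric capacity is $\CI(\T)$.

For subspaces, write $\dim(A|B)=\dim(A+B)-\dim B$ and $V_S=\sum_{j\in S}V_j$. A linear scheme is a choice of $V_1,\dots,V_K\subseteq\F^n$. It gives user $k$ the rate $\dim(V_k|V_{\I_k})/n$, by signalling in a complement of $V_k\cap V_{\I_k}$ in $V_k$ and zero forcing. The supremum of the symmetric rates of linear schemes is $L_\F(\T)$. For finite $\F$ it depends only on the characteristic, since restricting or extending scalars preserves all these ratios.

\section{Main Results}

\subsection{A Spectral Bound for Wireless Networks}
Call $\T$ $D$-regular, $D\ge1$, if every $\I_k$ has $D$ elements and every $j$ lies in $D$ of these sets. Let $\mathbf A_{kj}=1/D$ for $j\in\I_k$ and $\mathbf A_{kj}=0$ otherwise, and define the operator norm
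\[
\lambda=\|\mathbf A-\tfrac1K\mathbf 1\mathbf 1^{T}\| .
\]

\begin{theorem}\label{spectral}
In a $D$-regular wireless topology, every achievable DoF tuple satisfies
\[
\frac1K\sum_{k=1}^K d_k\le 2\lambda+9D^{-1/6}.
\]
This holds even if all coefficients have modulus one and decoding is required only for almost all phases.
\end{theorem}

The proof occupies Sections IV.A and IV.B. The dependence on $\lambda$ is optimal up to a constant factor: a complete $r$-partite topology with large equal parts has $\lambda=1/(r-1)$, and scheduling gives $1/r$ DoF per user. By Friedman's theorem \cite{Friedman}, almost all large undirected $D$-regular topologies have $O(D^{-1/6})$ DoF per user, although they look locally like trees.

\subsection{Wireless Networks versus Index Coding}
Theorem \ref{spectral} is false for index coding and for wired networks, because finite geometries provide expanders on which interference aligns.

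\begin{theorem}\label{half}
For every integer $a\ge1$ and every power $Q$ of a prime $p$ there is an explicit topology such that, for all finite fields $\F$ of characteristic $p$,
\[
\CI\ge C_\F\ge\frac{a}{2a+1},\qquad\text{whereas}\qquad C_\C\le\frac{11}{\sqrt Q}.
\]
Consequently $\sup_\T\,(\CI-C_\C)=1/2$.
\end{theorem}

The proof is in Section IV.C. If $\CI\ge1/2$ then $C_\C\ge1/2$, by the half-rate feasibility criterion \cite{Jafar}. Theorem \ref{half} shows that this is a sharp threshold: no index coding rate below $1/2$ guarantees any fixed positive DoF.

\subsection{Dependence on the Field}
Time division always gives $1/K$ per user. The next theorem shows that a network can be held near this value over every field while its index coding capacity is exponentially larger.

\begin{theorem}\label{fields}
Fix a prime $p$ and $\epsilon>0$. There is a constant $c$ such that each of the following holds for some topologies with arbitrarily large $K$. The field $\F$ may be finite or $\C$.
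\begin{enumerate}
\item[(a)] $C_\F\ge(\log K)^{-c}$ if $\chr\F=p$, and $C_\F\le K^{-1+\epsilon}$ otherwise.
\item[(b)] $C_\F\le(\log K)^{c}/K$ if $\chr\F=p$, and $C_\F\ge K^{-\epsilon}$ otherwise.
\item[(c)] $\CI\ge(\log K)^{-c}$, and $C_\F\le K^{-1+\epsilon}$ for every $\F$.
\end{enumerate}
\end{theorem}

The proof, in Section IV.D, observes that a rank bound of Haemers' type \cite{Haemers} constrains all TIM codes, linear or not. We apply it to Frankl--Wilson graphs \cite{FW}, whose sensitivity to the characteristic was exploited in \cite{Alon,LS}.

\subsection{Linear Schemes}
These results might suggest that $C_\F=L_\F$. That is also false.

\begin{theorem}\label{nonlinear}
For every $g$ there is a topology with $C_\F\ge g\,L_\F$ for $\F=\C$ and for every finite field $\F$.
\end{theorem}

The proof is in Section IV.E. Some transmitters use codes built over a different characteristic, and receivers decode parts of these signals in order to cancel other parts. Playing two characteristics against each other goes back to \cite{DFZ}. Our recursion is related to the lexicographic products of \cite{BKL}, but it has to respect the separation of the encoders.

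\subsection{Replicated Networks}
Let $\T^{(m)}$ have users $(k,i)\in[K]\times[m]$, with $\I_{(k,i)}=\I_k\times[m]$. Replication does not change $\CI$, since the sender can add the $m$ messages of each group. It does not change $L_\F$, since the replicas can share a subspace. It does change the capacity.

Let $\Gamma(\T)$ be the symmetric DoF of Gaussian vector codebooks with interference treated as noise:
\[
\Gamma(\T)=\liminf_{P\to\infty}\ \sup_{n,\ \Sigma_j\succeq0,\ \tr\Sigma_j\le nP}\ \min_k\ \frac1{n\log P}\log\frac{\det(\Id+\Sigma_k+\sum_{j\in\I_k}\Sigma_j)}{\det(\Id+\sum_{j\in\I_k}\Sigma_j)} .
\]

\begin{theorem}\label{replica}
There is an absolute constant $c$ such that for every $K$-user topology, every $m\ge2$ and every finite field $\F$ of characteristic $p$,
\begin{align*}
L_\F(\T)&\le C_\F(\T^{(m)})\le L_\F(\T)+c\,p^3K/\log m,\\
\Gamma(\T)&\le C_\C(\T^{(m)})\le\Gamma(\T)+9Km^{-1/6}.
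\end{align*}
\end{theorem}

The proof is in Section IV.F, and its wired part uses the polynomial Freiman--Ruzsa theorem \cite{GGMT}. Thus the index coding rates that transfer to all wired replications are exactly the linear ones.

\section{Proofs}

\subsection{Gaussian Approximation of Interference}
For independent $A,B$ put $\delta(A|B)=I(A;A+B)$. Up to a sign convention this is the Ruzsa divergence of \cite{MK}. It equals $\h(A+B)-\h(B)$, where $\h$ is entropy or differential entropy. \emph{The two arguments of $\delta$ are always taken to be independent copies.} For independent $A,A',B,B'$, data processing and the chain rule give
\begin{align}
\delta(A|B+B')&\le\delta(A|B),\label{d1}\\
\delta(A|B)\le\delta(A+A'|B)&\le\delta(A|B)+\delta(A'|B),\label{d2}\\
\delta(A|B)\le\delta(A|B+B')+\delta(B'|B)&\le\delta(A|B')+\delta(B'|B).\label{d3}
\end{align}

A random vector $V\in\C^n$ is \emph{phase invariant} if $e^{\mathrm i\theta}V$ has the law of $V$ for all real $\theta$. For bounded $V$ and independent $N\sim\mathcal{CN}(0,\Id)$, define
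\[
M(V)=\E\,\mathrm{Cov}(V|V+N)=\E\,\mathrm{Cov}(N|V+N),\qquad J(V)=\Id-M(V)=\mathrm{Cov}\big(\E[N|V+N]\big).
\]
Both matrices lie between $0$ and $\Id$. We use the I-MMSE relation \cite{GSV} and the matrix de Bruijn identity \cite{PV}:
\begin{equation}\label{identities}
\frac{d}{d\xi}\,\delta(\sqrt\xi V|N)=\frac{\tr M(\sqrt\xi V)}{\xi},\qquad
\frac{d}{du}\Big|_{u=0^+}\h(V+N+\sqrt u\,N_\Delta)=\tr\big(\Delta J(V)\big),
\end{equation}
where $N_\Delta\sim\mathcal{CN}(0,\Delta)$ is independent of $(V,N)$.

The first lemma says that a sum of many copies of $V$ is smooth in the directions in which one copy cannot be estimated. Saturation of this kind underlies Hochman's inverse theorem in fixed dimension \cite{Hochman}. We need a bound independent of $n$, because the block length tends to infinity before $P$ does.

\begin{lemma}\label{saturation}
Let $V_1,\dots,V_m$ be independent copies of a bounded phase invariant $V$. Put $M=M(V)$ and $J=J(m^{-1/4}\sum_iV_i)$. Then $\|J^{1/2}M^{1/2}\|^2\le2/\sqrt m$.
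\end{lemma}

\textit{Proof:} Put $\rho=m^{-1/2}$. Let $N,N_1',\dots,N_m'$ be independent standard noise vectors, and set
\[
N_i=\sqrt\rho\,N+\sqrt{1-\rho}\,N_i',\qquad Y=\sqrt\rho\sum_iV_i+N,\qquad U_i=N_i-\E[N_i|V_i+N_i].
\]
The Gaussian vector $N-\sqrt\rho N_i$ is independent of $N_i$. Hence $Y$ is the sum of $\sqrt\rho(V_i+N_i)$ and a vector independent of $(V_i,N_i)$. Since $\E[U_i|V_i+N_i]=0$, it follows that $\E[U_i|Y]=0$.

Fix $a\in\C^n$ and let $\psi(N_i)=\E[a^*U_i|N_i]$. We have $\E U_i=0$ and $\E U_iU_i^*=\E U_iN_i^*=M$, while phase invariance gives $\E U_iN_i^T=0$. So $\E|\psi|^2\le a^*Ma$, and the Hermite expansion of $\psi$ in the $2n$ real coordinates is $a^*MN_i$ plus terms of degree at least two. Taking the conditional expectation given $N$ multiplies the component of degree $d$ by $\rho^{d/2}$. Therefore
\[
\E\big|\E[a^*U_i|N]-\sqrt\rho\,a^*MN\big|^2\le\rho^2\,a^*Ma .
\]
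Given $N$, the $U_i$ are independent and identically distributed, so their average $\bar U$ satisfies
\[
\E\big|a^*\bar U-\sqrt\rho\,a^*MN\big|^2\le(\rho^2+1/m)\,a^*Ma=(2/m)\,a^*Ma .
\]
Conditional expectation given $Y$ removes $\bar U$ and does not increase the second moment. Thus $\rho\,a^*MJMa\le(2/m)\,a^*Ma$ for all $a$, which is the claim. \hfill$\Box$

The second lemma finds one Gaussian vector that masks a typical signal and is itself masked by a typical interference.

\begin{lemma}\label{gaussian}
Let $\I_1,\dots,\I_K$ be $D$-regular with parameter $\lambda$, where now $k\in\I_k$ is allowed. Let $X_1,\dots,X_K\in\C^n$ be independent, bounded and phase invariant, with $\E\|X_j\|^2\le nP$. Put $S_k=N+\sum_{j\in\I_k}X_j$. There is $\Sigma\succeq\Id$ with $\tr\Sigma\le nP^{1+o(1)}$ such that $G\sim\mathcal{CN}(0,\Sigma)$ satisfies
\[
\avg_k\big[\delta(X_k|G)+\delta(G|S_k)\big]\le\big(2\lambda+9D^{-1/6}+o(1)\big)\,n\log P .
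\]
The $o(1)$ terms depend only on $P$ and $D$, and vanish as $P\to\infty$.
\end{lemma}

\textit{Proof:} Put $m=\lceil D^{2/3}\rceil$, $t=\lceil D^{5/6}\rceil\le D$ and $\ell=n\log(1+DP)$. Let $\xi$ have density $1/(\xi\log P)$ on $[1/P,1]$, and define $\theta\in[0,\pi/3]$ by $|1-e^{\mathrm i\theta}|^2=\xi$.

\emph{Step 1: interference masks attenuated copies of its own terms.} Fix $k$. Let $B$ have the law of $X_j$ with $j$ uniform in $\I_k$. By (\ref{d1}), $\delta(X_j|S_k)\le\delta(X_j|N+\sum_{i\in\I_k,\,i<j}X_i)$. Summed over $j\in\I_k$, the right sides telescope to $\h(S_k)-\h(N)\le\ell$. Revealing $j$ costs at most $\log D$, so
\[
\delta(B|S_k)\le\ell/D+\log D .
\]
Let $Z$ be the sum of a fresh noise vector and $t$ fresh copies of $B$. The same telescoping gives $\delta(B|Z)\le\ell/t$.

Take further independent copies $B_1,\dots,B_m$ of $B$ and $\theta_1,\dots,\theta_m$ of $\theta$, and set
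\[
A=\sum_iB_i,\qquad A'=\sum_ie^{\mathrm i\theta_i}B_i,\qquad T_k=A-A' .
\]
By phase invariance, $A'$ has the law of $A$, and $T_k$ has the law of a sum of $m$ independent copies of $\sqrt\xi B$. Although $A$ and $A'$ are dependent, an argument like that for Ruzsa's triangle inequality applies:
\[
\h(S_k+T_k)+\h(Z)\le\h(S_k+T_k,\,Z+A')\le\h(S_k+A+Z)+\h(Z+A').
\]
The first inequality holds because $Z$ is independent of $(S_k,A,A')$. The second uses the volume preserving map $(x,y)\mapsto(x+y,y)$. By (\ref{d1}), (\ref{d2}) and $\delta(N|N)=n\log2$,
\begin{align}
\delta(T_k|S_k)&\le\delta(A+Z|S_k)+\delta(A'|Z)\nonumber\\
&\le(m+t)(\ell/D+\log D)+n\log2+m\ell/t\le\big(6D^{-1/6}+o(1)\big)\,n\log P.\label{absorb}
\end{align}

\emph{Step 2: choice of $\Sigma$.} This step plays the role of the change of coordinates in Forster's bound on sign rank \cite{Forster}. Put $\eta=\sqrt2\,m^{-1/4}$, $\beta=\lambda+\eta$ and $\Lambda=P\log P$, and take $P\ge3$. With $G\sim\mathcal{CN}(0,\Sigma)$, choose $\Sigma\succeq\Id$ to maximize
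\[
\Psi(\Sigma)=\beta\big(\log\det\Sigma-\tr\Sigma/\Lambda\big)-\avg_k\h(T_k+G).
\]
The function $\Psi$ is continuous. It tends to $-\infty$ as $\tr\Sigma\to\infty$, because $\h(T_k+G)\ge\h(T_k+N)$. So a maximizer exists. From $\Psi(\Sigma)\ge\Psi(\Id)$,
\begin{equation}\label{compare}
0\le\avg_k\big[\h(T_k+G)-\h(T_k+N)\big]\le\beta\big(\log\det\Sigma-\tr\Sigma/\Lambda+n\big).
\end{equation}
Apply $\log x\le\log y-1+x/y$ to the eigenvalues of $\Sigma$. With $y=2\Lambda$, (\ref{compare}) gives $\tr\Sigma\le2n\Lambda\log(2\Lambda)$, as required. With $y=\Lambda$, the right side of (\ref{compare}) is at most $\beta n\log\Lambda$. By (\ref{d3}), (\ref{d1}) and $\delta(N|G)\le n\log2$,
\[
\delta(G|S_k)\le\delta(T_k|S_k)+\delta(G|T_k+N)\le\delta(T_k|S_k)+\h(T_k+G)-\h(T_k+N)+n\log2 .
\]
Together with (\ref{absorb}), this yields
\begin{equation}\label{first}
\avg_k\delta(G|S_k)\le\big(\beta+6D^{-1/6}+o(1)\big)\,n\log P .
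\end{equation}
Let $J_k=J(\Sigma^{-1/2}T_k)$ and $\bar J=\avg_kJ_k$. For $\Delta\succeq0$ and $u\ge0$, the matrix $\Sigma+u\Sigma^{1/2}\Delta\Sigma^{1/2}$ is feasible, so the derivative of $\Psi$ at $u=0$ is at most zero. By (\ref{identities}),
\begin{equation}\label{stationary}
\beta\big(\tr\Delta-\tr(\Delta\Sigma)/\Lambda\big)\le\tr(\Delta\bar J).
\end{equation}

\emph{Step 3: expansion.} Define
\[
M_j=\int_{1/P}^1M\big(m^{1/4}\sqrt\xi\,\Sigma^{-1/2}X_j\big)\frac{d\xi}{\xi\log P},\qquad \bar M_k=\avg_{j\in\I_k}M_j,\qquad\bar M=\avg_jM_j=\avg_k\bar M_k .
\]
Apply Lemma \ref{saturation} to $V=m^{1/4}\sqrt\xi\,\Sigma^{-1/2}B$, with $\xi$ random. Revealing $\xi$ and $j$ can only reduce the estimation error, so $\bar M_k\preceq M(V)$. Hence $\|\bar M_k^{1/2}J_k^{1/2}\|\le\eta$. For vectors $x,y$,
\[
x^*\bar M\bar Jy=\avg_kx^*\bar M_kJ_ky+\avg_kx^*(\bar M-\bar M_k)J_ky .
\]
By Cauchy--Schwarz, the first term has modulus at most $\eta\,(x^*\bar Mx)^{1/2}(y^*\bar Jy)^{1/2}$. For the second, the definition of $\lambda$ and the bounds $M_j^2\preceq M_j$, $J_k^2\preceq J_k$ give
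\[
\avg_k\|(\bar M-\bar M_k)x\|^2\le\lambda^2\avg_j\|M_jx\|^2\le\lambda^2x^*\bar Mx,\qquad\avg_k\|J_ky\|^2\le y^*\bar Jy .
\]
Thus $|x^*\bar M\bar Jy|\le\beta\,\|\bar M^{1/2}x\|\,\|\bar J^{1/2}y\|$ for all $x,y$. This means that $\|\bar M^{1/2}\bar J^{1/2}\|\le\beta$, so $\tr(\bar M\bar J)\le n\beta^2$. Also $\tr(\bar M\Sigma)\le\sqrt m\,nP$, since $M(V)\preceq\E VV^*$ for every $V$. Taking $\Delta=\bar M$ in (\ref{stationary}) gives
\[
\tr\bar M\le n\beta+n\sqrt m/\log P .
\]

\emph{Step 4: $G$ masks the signals.} Integrating the first identity in (\ref{identities}) over $[1/P,1]$,
\[
\delta(X_j|G)\le\delta(m^{1/4}\Sigma^{-1/2}X_j|N)=\delta(m^{1/4}P^{-1/2}\Sigma^{-1/2}X_j|N)+(\log P)\tr M_j .
\]
The first term on the right is at most $n\log(1+\sqrt m)$, because $\Sigma\succeq\Id$. Therefore $\avg_j\delta(X_j|G)\le(\beta+o(1))\,n\log P$. Add (\ref{first}) and use $2\eta\le3D^{-1/6}$. \hfill$\Box$

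\subsection{Proof for Theorem \ref{spectral}}
Take $h_{kj}=e^{\mathrm i\phi_j}$ on all links, with independent uniform phases $\phi=(\phi_1,\dots,\phi_K)$. The phases seen by any one receiver are then independent and uniform, so its error probability averaged over $\phi$ vanishes. By Fano's inequality, for fixed $P$,
\[
nR_k-o(n)\le I(W_k;Y_k|\phi)\le I(W_k;Y_k)+I(\phi;Y_k|W_1,\dots,W_K).
\]
Given the messages, the noiseless part of $Y_k$ lies in a known subspace of dimension at most $K$. Its average energy is at most $KnP$. So the last term is at most $K\log(1+nP)=o(n)$.

The vectors $\tilde X_j=e^{\mathrm i\phi_j}X_j$ are independent, bounded and phase invariant. With $S_k=N+\sum_{j\in\I_k}\tilde X_j$, we have shown that
\begin{equation}\label{fano}
nR_k-o(n)\le\delta(\tilde X_k|S_k).
\end{equation}
By (\ref{d3}), the right side is at most $\delta(\tilde X_k|G)+\delta(G|S_k)$. Average over $k$, apply Lemma \ref{gaussian}, and let $n\to\infty$ and then $P\to\infty$. \hfill$\Box$

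\subsection{Proof for Theorem \ref{half}}
We use a directed, vector version of the graphs of Peeters \cite{Peeters}. The users are the pairs $(V,U)$ of complementary subspaces of $\F_Q^{2a+1}$ with $\dim V=a$ and $\dim U=a+1$. User $(V',U')$ interferes at $(V,U)$ if and only if $V'\subset U$. If each user $(V,U)$ signals in $V$, its interference lies in $U$. Hence $L_\F\ge a/(2a+1)$ in characteristic $p$.

The general linear group acts transitively on the users, so the topology is regular. With $[i]=(Q^i-1)/(Q-1)$, its degree is $D=[a+1]\,Q^{a(a+1)}\ge Q^3$.

Give the users and the two sets of subspaces their uniform measures. The operator $\mathbf A$ first averages a function over $U'$, then averages over $V'\subset U$, and finally views the result as a function of $(V,U)$. All three maps preserve means, the first is a contraction, and the last is an isometry. So $\lambda$ is at most the normalized second singular value of the inclusion matrix $\mathbf W$ of $a$-subspaces in $(a+1)$-subspaces.

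Now $\mathbf W\mathbf W^T-[a+1]\Id$ is the adjacency matrix of the Grassmann graph. Its eigenvalues, in decreasing order, are $Q^{i+1}[a-i][a+1-i]-[i]$ for $0\le i\le a$ \cite[Theorem 9.3.3]{BCN}. Thus $\mathbf W\mathbf W^T$ has the simple top eigenvalue $[a+1]^2$, followed by $Q[a]^2$. Since $[a+1]>Q[a]$, we get $\lambda<Q^{-1/2}$, and Theorem \ref{spectral} gives $C_\C\le11/\sqrt Q$.

Letting $a,Q\to\infty$ shows that the supremum is at least $1/2$. It is at most $1/2$, because one interference link forces $\CI\le1/2$, and without interference $\CI=C_\C=1$. \hfill$\Box$

\subsection{Proof for Theorem \ref{fields}}
\begin{lemma}\label{rank}
Let $\mathbf H\in\F^{K\times K}$ have rank at most $r$, non-zero diagonal, and $\mathbf H_{kj}=0$ for $j\notin\I_k\cup\{k\}$. Then the sum capacity (sum DoF) over $\F$ is at most $r$. In particular, all subspaces $V_1,\dots,V_K$ over $\F$ satisfy $\sum_k\dim(V_k|V_{\I_k})\le r\dim V_{[K]}$.
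\end{lemma}

\textit{Proof:} Scale $\mathbf H$ so that its non-zero entries are admissible, and let $Y_k'=\sum_j\mathbf H_{kj}X_j+N_k$. For each $j\in\I_k$ with $\mathbf H_{kj}=0$, add to $Y_k'$ an independently drawn codeword of user $j$. The result has the same joint law with $W_k$ as an admissible channel output. So $W_k$ is decodable from $Y_k'$, and all messages are decodable from the output of a MIMO channel of rank at most $r$. This proves the first claim. The second is the first applied to the linear scheme $(V_k)$ in the space $V_{[K]}$. \hfill$\Box$

Fix a power $b>\max(1,1/\epsilon)$ of $p$, and let $m\to\infty$. The users of $\T_p$ are the subsets of $\{1,\dots,m^2\}$ of size $mb-1$, and $B\in\I_A$ if and only if $|A\cap B|\not\equiv-1\pmod b$. Put
\[
s=\binom{m^2}{b-1},\qquad r=\sum_{i<m}\binom{m^2}{i}\le(em)^m .
\]
Since $\log K=(1+o(1))\,mb\log m$, for large $m$ we have
\begin{equation}\label{sizes}
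s\le(\log K)^{2b},\qquad r\le K^{1/b+o(1)} .
\end{equation}

Let $v_A\in\F_p^s$ be the indicator vector of the $(b-1)$-subsets of $A$. By Lucas' theorem, $\langle v_A,v_B\rangle=\binom{|A\cap B|}{b-1}$ equals $0$ in $\F_p$ if $B\in\I_A$, and $1$ otherwise. So the hyperplane $v_A^\perp$ contains every $v_B$ with $B\in\I_A$, but not $v_A$. This gives $L_\F(\T_p)\ge1/s$ in characteristic $p$.

Next define, with the generalized binomial coefficient,
\[
\mathbf H_{AB}=\binom{(|A\cap B|+1)/b-1}{m-1}.
\]
The diagonal entries are $1$. If $B\notin\I_A\cup\{A\}$, the upper argument lies in $\{0,\dots,m-2\}$, so $\mathbf H_{AB}=0$. The entries are given by a polynomial of degree $m-1$ in $|A\cap B|$. Hence $\mathbf H$ is a rational combination of the matrices with entries $\binom{|A\cap B|}{i}$, $i<m$, and its rational rank is at most $r$. For every prime $p'\ne p$ the upper argument is a $p'$-adic integer, and so is the binomial coefficient. Therefore $\mathbf H$ has entries in $\mathbb Z[1/p]$, and it defines a matrix of rank at most $r$ over every field of characteristic other than $p$. Over such fields Lemma \ref{rank} gives $C_\F(\T_p)\le r/K$. This proves (a).

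For (b), take the complementary topology, in which $B\neq A$ interferes at $A$ exactly when $B\notin\I_A$. In characteristic $p$, apply Lemma \ref{rank} to the matrix $(\langle v_A,v_B\rangle)$ to get $C_\F\le s/K$. In other characteristics, let user $B$ signal along column $B$ of $\mathbf H$, inside the column space. Coordinate $A$ is free of interference at receiver $A$, so $L_\F\ge1/r$.

For (c), place $\T_2$ and $\T_3$ side by side with no links between them. Choose the two values of $m$ so that the logarithms of their sizes have ratio tending to one. Every field is subject to the converse for at least one component. The index coding sender transmits the bitwise sum of the two broadcasts, and each receiver cancels the one for the other component. \hfill$\Box$

\subsection{Proof for Theorem \ref{nonlinear}}
Let $g$ be a positive integer and fix a prime $p$. Consider a topology $\T$ with a tuple $R$ of positive rational rates. Call the pair \emph{$\mu$-hard} if both of the following hold.
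\begin{itemize}
\item $R$ lies in the capacity (DoF) region over every $\F$.
\item If $\chr\F\ne p$ and $x>0$, any subspaces with $\dim(V_k|V_{\I_k})\ge xR_k$ for all $k$ have total span of dimension at least $\mu x$.
\end{itemize}
A single user of rate $1$ is $1$-hard. We show how to increase $\mu$ by a fixed amount as long as $\mu\le g$.

By (\ref{sizes}), we can fix a topology $\T_p$ with $K_0$ users, vectors $v_A\in\F_p^s$ and rank bound $r$ such that $rs(g+1)\le K_0/4$. Put $\nu=4s(g+1)$, $E=\F_p^\nu$ and $w=|E|$.

\emph{Construction.} Let $(\T,R)$ be $\mu$-hard, with $\mu\le g$. The new topology consists of a user $0$, which hears no interference, and the following copies of $\T$, each with its internal links. For every $e\in E$, the copies \emph{located at} $e$ are:
\begin{itemize}
\item one copy whose receivers also hear all transmitters located outside $\{e\}$, but not user $0$;
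\item for every $S\subseteq E\setminus\{e\}$ with $e\in\spn S$, one copy whose receivers also hear user $0$ and all transmitters located outside $S\cup\{e\}$.
\end{itemize}
User $0$ is assigned the rate $\nu/w$, and every copy is assigned the rates $R/w$.

\emph{Achievability.} Divide time into $w$ equal blocks indexed by $E$. Copies located at $e$ run the scheme for $\T$ in block $e$ and are otherwise silent. The message of user $0$ is a linear map $\omega:E\to\F_p^l$. In block $e$ it sends $\omega(e)$, using a point-to-point code for the actual channel with normalized rate arbitrarily close to one. Its overall rate thus approaches $\nu/w$.

A copy of the first kind has no outside interference in its block. A receiver in the copy for $(e,S)$ hears only user $0$ in the blocks of $S$. It decodes $\omega(e')$ for all $e'\in S$, computes $\omega(e)$, and subtracts the signal of user $0$ from block $e$. It then decodes as in $\T$.

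\emph{Linear converse.} Let $\chr\F\ne p$. Take subspaces that meet the new rates with some factor $x$, and measure all dimensions in units of $x/w$. Then $\dim V_0\ge\nu$, and each copy meets the rates $R$. Write the total dimension as $w\mu+\sigma$. We claim that $\sigma\ge1/(8w)$, and we may assume $\sigma\le1$.

Let $U_e$ be the sum of the subspaces located at $e$. Apply $\mu$-hardness to each copy, in the quotient by its outside interference. For all $e$, and all $S$ as in the construction,
\begin{equation}\label{copies}
\dim(U_e|U_{E\setminus\{e\}})\ge\mu,\qquad\dim(U_e|V_0+U_{E\setminus(S\cup\{e\})})\ge\mu .
\end{equation}
Let $\bar U_e=U_E/U_{E\setminus\{e\}}$, and extend the quotient map linearly to a map $\pi_e$ on the total span $V_0+U_E$. The map $\pi=(\pi_e)_{e\in E}$ into $\bigoplus_e\bar U_e$ sends each $U_e$ onto the summand $\bar U_e$, so it is surjective. With $\kappa=\dim\ker\pi$,
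\[
\kappa+\sum_e(\dim\bar U_e-\mu)=\sigma,
\]
and every term on the left is non-negative by (\ref{copies}).

Let $f(S)$ be the rank of $(\pi_e)_{e\in S}$ on $V_0$, and write $f(S'|S)=f(S'\cup S)-f(S)$. Equivalently, $f(S)=\dim\sum_{e\in S}O_e$, where $O_e\subseteq V_0^*$ is the row space of $\pi_e|_{V_0}$. We have $f(E)\ge\nu-\sigma$ and $f(e)\le\mu+\sigma\le g+1$. Applying $\pi$ lowers a conditional dimension by at most $\kappa$. So the second inequality in (\ref{copies}) gives $\dim\bar U_e-f(e|S)\ge\mu-\kappa$, and hence $f(e|S)\le\sigma$ whenever $e\in\spn S$. By submodularity,
\begin{equation}\label{closure}
f(\spn S\,|\,S)\le w\sigma\qquad\text{for all }S\subseteq E .
\end{equation}

Let $e_1,\dots,e_\nu$ be a uniformly random ordered basis of $E$, and put $\gamma_i=\E f(e_i|e_1,\dots,e_{i-1})$. By exchangeability and submodularity, $g+1\ge\gamma_1\ge\dots\ge\gamma_\nu$. With (\ref{closure}), this gives
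\begin{equation}\label{basis}
\nu-\sigma\le f(E)\le s(g+1)+\nu\gamma_s+w\sigma .
\end{equation}
To bound $\gamma_s$, let $\tau:\F_p^s\to E$ be a uniformly random injective linear map. For each user $A$ of $\T_p$, take a basis of $v_A^\perp$ followed by $v_A$. Its image under $\tau$ has the law of $(e_1,\dots,e_s)$. Since $v_B\in v_A^\perp$ for $B\in\I_A$, (\ref{closure}) gives
\[
\gamma_s\le\E f\big(\tau v_A\,\big|\,\{\tau v_B:B\in\I_A\}\big)+w\sigma .
\]
Average over $A$, and apply Lemma \ref{rank} to the subspaces $O_{\tau v_A}$. Their span has dimension at most $f(\tau\F_p^s)\le s(g+1)+w\sigma$. Hence
\[
\gamma_s\le\frac r{K_0}\big(s(g+1)+w\sigma\big)+w\sigma\le\frac14+2w\sigma .
\]
Substituting in (\ref{basis}) gives $\nu/2\le(2\nu w+w+1)\sigma\le4\nu w\sigma$, which proves the claim. The new pair is therefore $(\mu+1/(8w^2))$-hard.

\emph{Conclusion.} The increment does not depend on $\mu$, so finitely many steps give $\mu>g$. Then no linear scheme in characteristic other than $p$ achieves $R/g$. Placing the networks for $p=2$ and $p=3$ side by side makes this true over every field.

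To pass to symmetric rates, write $R_k=c_k/c$ with positive integers $c_k,c$. Replace user $k$ by $c_k$ users that interfere with one another and inherit all its links. Time sharing within each group achieves the symmetric rate $1/c$. A linear scheme of symmetric rate $1/(gc)$ would achieve $R/g$ in the original network, by summing the subspaces in each group. Hence $L_\F\le1/(gc)\le C_\F/g$. \hfill$\Box$

\subsection{Proof for Theorem \ref{replica}}
For the lower bounds, let all replicas of a user use the same subspace or covariance. In the wireless case, the factor $m$ and the coefficient magnitudes change each log determinant by $O(n)$, uniformly in $P$.

For the upper bounds, take a code of symmetric rate $R$ for $\T^{(m)}$, with inputs $X_{j,i}$. In the wired case set all coefficients to $1$, put $N=0$, and take entropies to base $|\F|$. In the wireless case absorb random phases into the inputs, as in (\ref{fano}). With $Z_j=\sum_iX_{j,i}$, in both cases
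\[
nR-o(n)\le\delta\Big(X_{k,i}\,\Big|\,N+\sum_{j\in\I_k}Z_j\Big)\qquad\text{for all }k,i .
\]
Suppose that for each $j$ we find a replica $i_j$ and a random vector $G_j$ with
\begin{equation}\label{between}
\delta(X_{j,i_j}|G_j)+\delta(G_j|N+Z_j)\le\zeta .
\end{equation}
Apply (\ref{d3}) twice, passing through $N+\sum_{j\in\I_k}G_j$ and then through $G_k$. Together with (\ref{d1}) and (\ref{d2}), this gives
\begin{equation}\label{transfer}
nR-o(n)\le\delta\Big(G_k\,\Big|\,N+\sum_{j\in\I_k}G_j\Big)+K\zeta+\delta(N|N).
\end{equation}

\emph{Wireless case.} Apply Lemma \ref{gaussian} to the $m$ replicas of user $j$, with every interference set containing all of them. Then $D=m$ and $\lambda=0$. We obtain (\ref{between}) with a Gaussian $G_j$ and $\zeta=(9m^{-1/6}+o(1))\,n\log P$. The first term on the right of (\ref{transfer}) is the log determinant ratio in the definition of $\Gamma$. Scaling the covariances by $P^{-o(1)}$ to meet the power constraint changes it by $o(1)\,n\log P$. Let $n\to\infty$ and then $P\to\infty$.

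\emph{Wired case.} We use \cite[Theorem 1.3]{GGMT} in the following form. There is an absolute constant $c_0$ such that, for every random variable $S$ in a finite vector space over $\F_p$, the uniform variable $G$ on some subspace satisfies
\[
\delta(S|G)+\delta(G|S)\le c_0\,p^3\,\delta(S|S).
\]
By telescoping as in Step 1 of Lemma \ref{gaussian}, some replica $X=X_{j,i_j}$ has $\delta(X|Z_j)\le n/m$. Let $S_t$ be the sum of $t$ independent copies of $X$, and let $u=\lceil\frac12\log_2m\rceil$. For $t=1,2,4,\dots,2^{u-1}$, the numbers $\delta(S_t|S_t)=\h(S_{2t})-\h(S_t)$ sum to at most $n$. So one of them is at most $n/u$, and the corresponding $t$ is at most $\sqrt m$. Let $G_j$, uniform on an $\F_p$-subspace $V_j$ of $\F^n$, be given by the cited theorem for this $S_t$. By (\ref{d2}) and (\ref{d3}),
\[
\delta(X|G_j)+\delta(G_j|Z_j)\le\delta(S_t|G_j)+\delta(G_j|S_t)+t\,\delta(X|Z_j)\le c_0p^3n/u+n/\sqrt m .
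\]
Thus (\ref{between}) holds with $\zeta=c\,p^3n/\log m$. The first term on the right of (\ref{transfer}) is $n$ times the rate of user $k$ in the $\F_p$-linear scheme $(V_j)$. For some $k$ this rate is at most $L_{\F_p}(\T)=L_\F(\T)$, which completes the proof. \hfill$\Box$

\section{Conclusion}
The capacity of topological interference management can be far from both the linear capacity and the index coding capacity, and it depends strongly on the field. Wireless networks obey a spectral bound that wired networks and index coding violate. Several questions remain open. We do not know the best exponent of $D$ in Theorem \ref{spectral}, or whether $\Gamma=L_\C$. The networks in Theorem \ref{nonlinear} are very large, and we do not know whether the gain over linear schemes can be polynomial in the number of users.

\end{document}
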